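\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\M{{\operatorname{M}}}
\newcommand\E{{\operatorname{E}}}
\renewcommand\Im{{\operatorname{Im}}}
\renewcommand\Re{{\operatorname{Re}}}
\newcommand\eps{{\varepsilon}}
\newcommand\dist{{\operatorname{dist}}}
\newcommand\supp{{\operatorname{supp}}}
\newcommand\wto{\rightharpoonup}
\DeclareMathOperator*{\wlim}{w-lim}

\theoremstyle{plain}
  \newtheorem{theorem}[subsection]{Theorem}
  \newtheorem{proposition}[subsection]{Proposition}
  \newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
  \newtheorem{remark}[subsection]{Remark}

\begin{document}

\title[A short proof of the global attractor theorem for NLS]{A short proof of the global compact attractor theorem for defocusing non-linear Schr\"odinger equations with potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

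\begin{abstract}
We consider spherically symmetric solutions in $H^1(\R^d)$ of the equation $iu_t + \Delta u = |u|^{p-1}u + Vu$, with $V \in C^\infty_0(\R^d)$ real and $1+\frac4d < p < 1+\frac4{d-2}$. Tao proved that when $d \geq 11$, one compact set attracts all such solutions, whatever their size, once a free wave has been subtracted. We give a short self-contained proof of this theorem. It works for every $d \geq 5$, the range conjectured by Tao; in dimensions $3$ and $4$ the statement is false. The main observation is that the inner product of the forward and backward Duhamel integrals is a weakly continuous function of the initial data. No frequency localisation or rate of spatial decay is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the long-time behaviour of finite energy solutions to the defocusing non-linear Schr\"odinger equation
\begin{equation}\label{nls}
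i u_t + \Delta u = F(u), \qquad F(u) := |u|^{p-1} u + Vu,
\end{equation}
on $\R^d$. Here $d \geq 5$, the exponent satisfies $1+\frac4d < p < 1+\frac4{d-2}$, and $V$ is an arbitrary real function in $C^\infty_0(\R^d)$. We work in the energy space $H := H^1(\R^d)$, with $\langle f,g\rangle_H := \int_{\R^d} f \overline{g} + \nabla f \cdot \overline{\nabla g}\ dx$.

By the standard Cauchy theory (see \cite{caz}), each $f \in H$ is the initial value of a unique global solution $u(t) = S(t) f$, meaning a continuous function $u: \R \to H$ that obeys Duhamel's formula
\begin{equation}\label{duhamel}
f - e^{-it\Delta} u(t) = i \int_0^t e^{-is\Delta} F(u(s))\ ds.
\end{equation}
The flow $S(t)$ preserves the mass and the energy
$$ \M(f) := \int_{\R^d} |f|^2\ dx, \qquad \E(f) := \int_{\R^d} \frac12 |\nabla f|^2 + \frac12 V |f|^2 + \frac{|f|^{p+1}}{p+1}\ dx. $$
Since $\|f\|_H^2 \leq 2\E(f) + (1+\|V\|_\infty) \M(f)$, Sobolev embedding gives
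\begin{equation}\label{apriori}
\sup_{t \in \R} \|S(t) f\|_H \lesssim_A 1 \quad \hbox{whenever } \|f\|_H \leq A.
\end{equation}
Solutions also obey the classical virial, or Morawetz, identity\footnote{See \cite{linstrauss}, \cite{caz}. For data in $H$ one performs the usual computation on $e^{\eps\Delta} u$ and lets $\eps \to 0$. The nonlinearity enters through $\Re \int \overline{F(u)} (2 \nabla a \cdot \nabla u + u \Delta a)\ dx$, and this term passes to the limit because $F(u) \in C^0_t L^{(p+1)/p}_x$ and the Cauchy theory places $u$ in $L^1_{t,\mathrm{loc}} W^{1,p+1}_x$.}
\begin{equation}\label{virial}
\begin{split}
\partial_t \int_{\R^d} \nabla a \cdot \Im(\overline{u} \nabla u)\ dx
&= \int_{\R^d} 2 \sum_{j,k} (\partial_j \partial_k a)\, \partial_j u\, \overline{\partial_k u} - \frac12 (\Delta\Delta a) |u|^2\ dx \\
&\quad + \int_{\R^d} \frac{p-1}{p+1} (\Delta a) |u|^{p+1} - (\nabla a \cdot \nabla V) |u|^2\ dx
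\end{split}
\end{equation}
for each smooth real weight $a$ whose derivatives of orders one to four are bounded.

When $V=0$, every solution approaches a free wave $e^{it\Delta} u_+$ as $t \to +\infty$ \cite{gv85}. A potential well can support standing waves $e^{i\omega t} Q(x)$ \cite{rose}, for which this is false. The following theorem says that, under spherical symmetry, whatever fails to scatter ends up in one fixed compact set.

\begin{theorem}[Global compact attractor]\label{main-thm}
Let $d \geq 5$, $1+\frac4d < p < 1+\frac4{d-2}$, and let $V \in C^\infty_0(\R^d)$ be real. There is a compact set $K \subset H$, consisting of spherically symmetric functions and satisfying $S(t) K = K$ for all $t \in \R$, with the following property. To each spherically symmetric global solution $u$ of \eqref{nls} there corresponds a spherically symmetric $u_+ \in H$ for which
$$ \lim_{t \to +\infty} \dist_H( u(t) - e^{it\Delta} u_+, K ) = 0. $$
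\end{theorem}

For $d \geq 11$ this is the main theorem of Tao \cite{tao08}. In Section 5 of that paper he sketches how to reach $d \geq 9$, proposes a route to $d \geq 7$, and conjectures the result for $d \geq 5$. His proof has three parts. The first constructs an attractor for solutions of a given size, by explaining how to rerun the arguments of \cite{tao07} in the presence of a potential. It involves bilinear Strichartz and local smoothing estimates, followed by localisations in frequency and in space. The second uses stationary phase and an induction on the rate of decay to show that solutions with precompact orbit decay polynomially in space. The third uses this decay to insert the weights $|x|^2$ and $|x|^4$ into \eqref{virial}.

Decompositions into a free wave and a localised or weakly localised remainder have since been obtained by phase space methods \cite{liusoffer}, \cite{sofferstewart}, \cite{sofferwu}. The closest of these to our setting is that of Soffer and Wu \cite{sofferwu}, who treat spherically symmetric solutions for $d \geq 5$ in the $L^2$ topology. Their bounds depend on the size of the solution, and we know of no proof of the global attractor theorem other than the one in \cite{tao08}.

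Our proof runs as follows. Let $\Omega_\pm f$ be the weak limits of $e^{-it\Delta} S(t) f$ as $t \to \pm\infty$, and let $K$ be the set of data for which both limits vanish. By \eqref{duhamel}, the quantity $\langle f - \Omega_+ f, f - \Omega_- f\rangle_H$ is a double integral in time. The dispersive inequality alone shows that this integral converges absolutely: mass-supercriticality takes care of long times, and energy-subcriticality of short times. By dominated convergence, the quantity is weakly continuous in $f$. On $K$ it equals $\|f\|_H^2$, and along any solution it is asymptotic to $\|u(t) - e^{it\Delta} u_+\|_H^2$, so in both situations weak convergence improves to strong convergence. This replaces the first part of Tao's proof. It then remains to bound $K$, which we do with one application of \eqref{virial}. The weight is truncated at a radius that stays fixed as time goes to infinity, and so the second part of Tao's proof is not needed at all.

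Several of the ingredients are borrowed. Pairing a forward with a backward Duhamel integral is the double Duhamel trick of \cite{ckstt}, \cite{tao07} (see also \cite{kv}). The construction of $u_+$ as a weak limit is from \cite{tao04}, \cite{tao07}, and both limits $\Omega_\pm$ are used in \cite{sofferwu}. Deducing asymptotic compactness from convergence of norms is familiar from Ball's method for damped equations \cite{ball}. The choice of the weights $|x|^2$ and $|x|^4$, and the fact that the latter has a favourable sign when $d \geq 5$, are due to Tao \cite{tao08}. Keeping the truncation radius fixed is customary in rigidity arguments such as \cite{km}. What we add is the weak continuity statement (Theorem \ref{weak-thm}), and the observation that the quartic weight can be truncated without knowing any rate of decay.

\subsection{Notation}

We write $Y \lesssim Z$ or $Y = O(Z)$ for a bound whose constant depends only on $p,d,V$; any further dependence is shown by subscripts. The norm of $L^q(\R^d)$ is $\|\cdot\|_q$, and $q'$ is the dual exponent. Unless another space is named, $\wto$ denotes weak convergence in $H$.

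Besides the facts recalled above, we use Sobolev embedding, Hardy's inequality $\| f/|x| \|_2 \lesssim \|\nabla f\|_2$, and two more standard results. The first is the dispersive inequality
\begin{equation}\label{disp}
\| e^{it\Delta} f \|_{q'} \lesssim |t|^{-d(\frac1q - \frac12)} \|f\|_q \qquad (1 \leq q \leq 2),
\end{equation}
which by density implies that $e^{it\Delta} f \wto 0$ as $|t| \to \infty$ for every $f \in H$. The second is \emph{Strauss's lemma} \cite{strauss}: if the $f_n$ are spherically symmetric and $f_n \wto f$, then $\|f_n - f\|_q \to 0$ for $2 < q < \frac{2d}{d-2}$. This range includes $q = p+1$.

\section{Reduction to a weak continuity theorem}\label{reduce-sec}

Let $X$ be the set of $f \in H$ such that $S(t) f$ is spherically symmetric for all\footnote{If $V$ is spherically symmetric, then $X$ consists of all spherically symmetric functions in $H$. As in \cite{tao08}, we do not impose this condition on $V$.} $t \in \R$. We shall derive Theorem \ref{main-thm} from the next two statements, which are proved in Sections \ref{duhamel-sec} and \ref{virial-sec} respectively.

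\begin{theorem}[Weak continuity]\label{weak-thm}
For each $f \in X$ the weak limits
$$ \Omega_\pm f := \wlim_{t \to \pm\infty} e^{-it\Delta} S(t) f $$
exist in $H$. Set
$$ P(f) := \langle f - \Omega_+ f, f - \Omega_- f \rangle_H. $$
If $f_n \in X$ and $f_n \wto f$, then $f \in X$, $\Omega_\pm f_n \wto \Omega_\pm f$, and $P(f_n) \to P(f)$.
\end{theorem}

\begin{proposition}[Universal bound]\label{bound-prop}
If $f \in X$ and the orbit $\{ S(t) f : t \in \R\}$ is precompact in $H$, then $\|f\|_H \lesssim 1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Define
$$ K := \{ f \in X : \Omega_+ f = \Omega_- f = 0 \}. $$
From the definition of $\Omega_\pm$ we have
\begin{equation}\label{intertwine}
\Omega_\pm S(t) f = e^{it\Delta} \Omega_\pm f,
\end{equation}
so $S(t) K = K$ for all $t$.

We first show that $K$ is compact. Suppose that $f_n \in K$ and $f_n \wto f$. Theorem \ref{weak-thm} gives $f \in K$ and
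$$ \|f_n\|_H^2 = P(f_n) \to P(f) = \|f\|_H^2, $$
so $f_n \to f$ strongly. Hence $K$ meets each closed ball of $H$ in a compact set. By \eqref{apriori}, the orbit of any element of $K$ is a bounded subset of $K$, and is therefore precompact. Proposition \ref{bound-prop} now shows that $K$ lies in a single ball, so $K$ is compact.

Next let $u$ be a spherically symmetric global solution. Put $u_\pm := \Omega_\pm u(0)$; these are weak limits of spherically symmetric functions, and so are spherically symmetric. Put $v(t) := u(t) - e^{it\Delta} u_+$. By \eqref{intertwine} and the definition of $u_+$,
\begin{equation}\label{pv}
\begin{split}
P(u(t)) &= \langle v(t), v(t) + e^{it\Delta}(u_+ - u_-) \rangle_H \\
&= \|v(t)\|_H^2 + \langle e^{-it\Delta} u(t) - u_+, u_+ - u_- \rangle_H = \|v(t)\|_H^2 + o(1)
\end{split}
\end{equation}
as $t \to +\infty$. Given any $t_n \to +\infty$, use \eqref{apriori} to pass to a subsequence along which $u(t_n) \wto f$. Since $\Omega_\pm u(t_n) = e^{it_n\Delta} u_\pm \wto 0$, we have $v(t_n) \wto f$, and Theorem \ref{weak-thm} shows that $f \in K$. By that theorem and \eqref{pv},
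$$ \lim_{n \to \infty} \|v(t_n)\|_H^2 = P(f) = \|f\|_H^2. $$
Thus $v(t_n)$ converges strongly to $f \in K$. As the original sequence of times was arbitrary, $\dist_H(v(t),K) \to 0$.
\end{proof}

\begin{remark}
If $f \in X$ has precompact orbit, then $f \in K$, because the convergence $e^{-it\Delta} g \wto 0$ is uniform for $g$ in a precompact set. So $K$ is exactly the set of data in $X$ with precompact orbit. In particular, the quasi-Liouville theorem \cite[Theorem 2.3]{tao08} also holds for all $d \geq 5$.
\end{remark}

\section{The double Duhamel integral}\label{duhamel-sec}

In this section we prove Theorem \ref{weak-thm}. We begin with the flow itself, for which the uniqueness argument of Ginibre and Velo \cite{gv79} suffices. By H\"older's inequality and Sobolev embedding,
\begin{equation}\label{lip}
\|F(g) - F(h)\|_{(p+1)/p} \lesssim_A \|g-h\|_{p+1} \quad \hbox{whenever } \|g\|_H, \|h\|_H \leq A.
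\end{equation}

\begin{lemma}[Weak continuity of the flow]\label{flow-lem}
If $f_n \in X$ and $f_n \wto f$, then $S(t) f_n \wto S(t) f$ for every $t \in \R$. In particular $f \in X$.
\end{lemma}

\begin{proof}
By \eqref{apriori}, the solutions $u_n(t) := S(t) f_n$ and $u(t) := S(t) f$ are bounded in $H$ by some $A$, uniformly in $n$ and $t$. For $q = \frac{p+1}{p}$, the decay exponent in \eqref{disp} is $\theta := \frac{d(p-1)}{2(p+1)}$, which is less than $1$ as $p < 1+\frac4{d-2}$. From \eqref{duhamel}, \eqref{disp} and \eqref{lip}, the finite quantity $D_n := \sup_{|t| \leq T} \|u_n(t) - u(t)\|_{p+1}$ obeys
$$ D_n \leq \sup_{|t| \leq T} \| e^{it\Delta} (f_n - f) \|_{p+1} + O_A(T^{1-\theta}) D_n. $$
The first term on the right tends to zero by Strauss's lemma, since $e^{it_n\Delta}(f_n - f) \wto 0$ for any bounded sequence $t_n$. Taking $T$ small depending on $A$, we get $D_n \to 0$, and hence $u_n(t) \wto u(t)$ for $|t| \leq T$. Iterating with the same $T$ covers all times.
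\end{proof}

Next we estimate the nonlinearity together with its gradient. Our hypotheses on $p$ and $d$ say precisely that the inequalities
\begin{equation}\label{sigma}
2 < \frac{d(p-1)}{\sigma} < \frac{2d}{d-2}, \qquad 0 < \sigma < \frac d2
\end{equation}
hold at $\sigma = 2$. Fix $\delta > 0$ so that they hold whenever $|\sigma - 2| \leq \delta$. For such $\sigma$, define $q_\sigma \in (1,2)$ by $\frac{1}{q_\sigma} = \frac12 + \frac{\sigma}{d}$; the decay rate in \eqref{disp} for this exponent is $|t|^{-\sigma}$. For $g \in H$ the chain rule gives
$$ |F(g)| + |\nabla F(g)| \lesssim ( |g|^{p-1} + |V| + |\nabla V| ) ( |g| + |\nabla g| ), $$
so by H\"older's inequality, on any open set $U \subset \R^d$,
\begin{equation}\label{holder}
\|F(g)\|_{W^{1,q_\sigma}(U)} \lesssim \left( \|g\|_{L^{d(p-1)/\sigma}(U)}^{p-1} + \|V\|_{W^{1,d/\sigma}(U)} \right) \|g\|_H.
\end{equation}
By \eqref{sigma} and Sobolev embedding, $F$ therefore maps bounded subsets of $H$ to bounded subsets of $W^{1,q_\sigma}(\R^d)$. For $\tau > 0$ and $g,h \in H$ we may thus define
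$$ B_\tau(g,h) := \sum_{|\alpha| \leq 1} \int_{\R^d} \left( e^{-i\tau\Delta} \partial^\alpha F(g) \right) \overline{\partial^\alpha F(h)}\ dx, $$
which is formally $\langle e^{-i\tau\Delta} F(g), F(h) \rangle_H$. Applying \eqref{disp} with $q = q_{2-\delta}$ and with $q = q_{2+\delta}$, we obtain
\begin{equation}\label{kernel}
|B_\tau(g,h)| \lesssim_A k(\tau) := \min( \tau^{-2+\delta}, \tau^{-2-\delta} ) \quad \hbox{whenever } \|g\|_H, \|h\|_H \leq A.
\end{equation}
The point of this bound is that
\begin{equation}\label{integrable}
\int_0^\infty \int_0^\infty k(s+s')\ ds\, ds' = \int_0^\infty \tau k(\tau)\ d\tau = \frac{2}{\delta} < \infty.
\end{equation}

\begin{lemma}[Weak continuity of the integrand]\label{kernel-lem}
Let $\tau > 0$. If $g_n \wto g$ and $h_n \wto h$, and all these functions are spherically symmetric, then $B_\tau(g_n,h_n) \to B_\tau(g,h)$.
\end{lemma}

\begin{proof}
Let $q := q_2$, fix $|\alpha| \leq 1$, and put $G_n := \partial^\alpha F(g_n)$ and $\tilde G_n := \partial^\alpha F(h_n)$. By Strauss's lemma, $g_n \to g$ and $h_n \to h$ in both $L^{p+1}$ and $L^{d(p-1)/2}$. The sequences $G_n, \tilde G_n$ are bounded in $L^q$, and by \eqref{lip} they converge as distributions to $\partial^\alpha F(g)$, $\partial^\alpha F(h)$. They therefore converge weakly in $L^q$. By \eqref{holder}, their $L^q$ norms on $\{|x| > R\}$ tend to zero as $R \to \infty$, uniformly in $n$.

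Since $e^{-i\tau\Delta}$ is bounded from $L^q$ to $L^{q'}$, it is thus enough to pass to the limit in
$$ \int_{|x| \leq R} e^{-i\tau\Delta} ( 1_{|x| \leq R}\, G_n )\ \overline{\tilde G_n}\ dx $$
for fixed $R$. The convolution kernel of $e^{-i\tau\Delta}$ is bounded, so the weak convergence of $G_n$ makes the first factor converge pointwise and boundedly, and hence strongly in $L^{q'}(\{|x| \leq R\})$. The second factor converges weakly in $L^q$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak-thm}]
Let $f \in X$ with $\|f\|_H \leq A$, and let $u(t) := S(t) f$. For a Schwartz function $\varphi$, \eqref{duhamel} gives
\begin{equation}\label{single}
\langle f - e^{-it\Delta} u(t), \varphi \rangle_{L^2} = i \int_0^t \langle F(u(s)), e^{is\Delta} \varphi \rangle_{L^2}\ ds.
\end{equation}
As $F(u(s))$ is bounded in $L^{q_2}$, the integrand is $O_{A,\varphi}( (1+|s|)^{-2} )$, and so \eqref{single} converges as $t \to \pm\infty$. Since $e^{-it\Delta} u(t)$ is bounded in $H$, the weak limits $\Omega_\pm f$ exist and have norm $O_A(1)$.

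Now take the inner product in $H$ of \eqref{duhamel} at a time $T > 0$ with \eqref{duhamel} at a time $-T' < 0$. This yields
$$ \langle f - e^{-iT\Delta} u(T), f - e^{iT'\Delta} u(-T') \rangle_H = - \int_0^{T'} \int_0^{T} B_{s+s'}( u(s), u(-s') )\ ds\, ds'. $$
To justify this, first apply $e^{\eps\Delta}$ to both Duhamel formulae. By \eqref{lip} their integrands become continuous $H$-valued functions, so the inner product may be taken under the integral signs. The operators $e^{\eps\Delta}$ are contractions on $H$ and on $W^{1,q_\sigma}$, and converge strongly to the identity there as $\eps \to 0$. Hence \eqref{kernel} holds uniformly in $\eps$, and \eqref{integrable} lets us send $\eps \to 0$ by dominated convergence. Letting $T \to \infty$ and then $T' \to \infty$, we arrive at
\begin{equation}\label{double}
P(f) = - \int_0^\infty \int_0^\infty B_{s+s'}( S(s) f, S(-s') f )\ ds\, ds'.
\end{equation}

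Finally, suppose that $f_n \in X$ and $f_n \wto f$, and let $A$ bound the norms of the $f_n$. By Lemma \ref{flow-lem}, $f \in X$ and $S(s) f_n \wto S(s) f$ for every $s$. The integrand of \eqref{single} for $f_n$ then converges pointwise to that for $f$, by Strauss's lemma and \eqref{lip}. The same is true of the integrand of \eqref{double}, by Lemma \ref{kernel-lem}. The integrable majorants $O_{A,\varphi}((1+|s|)^{-2})$ and $O_A(k(s+s'))$ do not depend on $n$. Dominated convergence in \eqref{single}, with $t = \pm\infty$, gives $\Omega_\pm f_n \wto \Omega_\pm f$. Dominated convergence in \eqref{double} gives $P(f_n) \to P(f)$.
\end{proof}

\section{A truncated virial inequality}\label{virial-sec}

It remains to prove Proposition \ref{bound-prop}. Let $u(t) := S(t) f$. As the orbit is precompact, we can choose $R \geq 1$ so that $V$ is supported in $\{|x| \leq R\}$ and
\begin{equation}\label{tail}
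\int_{|x| > R} |u(t,x)|^2 + |\nabla u(t,x)|^2\ dx \leq 1 \quad \hbox{for all } t \in \R.
\end{equation}
The radius $R$ depends on $u$, but the implied constants below depend on neither.

Fix a smooth non-decreasing function $\phi$ on $[0,\infty)$ which equals $s$ for $s \leq 1$ and is constant for $s \geq 2$. Writing $r = |x|$, we set
$$ b(r) := R\, \phi(r/R) + R^3 \phi(r/R)^3, \qquad a(x) := \int_0^{|x|} b(r)\ dr. $$
Then $a = \frac12 |x|^2 + \frac14 |x|^4$ for $|x| \leq R$, and $b$ is constant for $r \geq 2R$, so $a$ may be used in \eqref{virial}. Moreover
\begin{equation}\label{weight}
b = r + r^3 \hbox{ for } r \leq R, \qquad \hbox{and} \qquad b \geq 0,\quad b' \geq 0,\quad b''' = O(1) \hbox{ for all } r.
\end{equation}

We start with the second integral on the right of \eqref{virial}. Put $m := d-1$. The function $\Delta a = b' + mb/r$ is non-negative. On $\supp\, V$ we have $\Delta a \geq 1$ and $\nabla a = O(1)$. So this integral is at least
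$$ \int_{\supp\, V} \frac{p-1}{p+1} |u|^{p+1} - O(|u|^2)\ dx \geq -O(1), $$
because $p+1 > 2$ makes the integrand bounded below.

In the first integral we complete a square. By spherical symmetry the sum over $j,k$ equals $b' |u_r|^2$, while
$$ \Delta\Delta a = b''' + \frac{2m}{r} b'' + m(m-2) \left( \frac{b'}{r^2} - \frac{b}{r^3} \right). $$
Expanding the square and the derivative below, one finds that
\begin{align*}
2b' |u_r|^2 - \frac12 (\Delta\Delta a) |u|^2 &= 2b' \left| u_r + \frac{m}{2r} u \right|^2 + \frac12 \left( m(m-2) \frac{b}{r^3} - b''' \right) |u|^2 \\
&\quad - m r^{-m} \partial_r \left( r^{m-1} b' |u|^2 \right).
\end{align*}
The last term has integral zero over $\R^d$. This is clear in polar coordinates when $u \in C^\infty_0$, and follows in general by density and Hardy's inequality. Since $d \geq 5$ we have $m(m-2) \geq 8$. By \eqref{weight}, the coefficient of $|u|^2$ in the middle term is therefore at least
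$$ \frac12 \left( 8 ( r^{-2} + 1 ) - 6 \right) = 1 + \frac{4}{r^2} $$
for $r \leq R$, and at least $-O(1)$ for $r > R$. Thus the first integral is bounded below by
$$ \int_{|x| \leq R} 2 \left| u_r + \frac{m}{2r} u \right|^2 + \left( 1 + \frac{4}{r^2} \right) |u|^2\ dx - O\left( \int_{|x| > R} |u|^2\ dx \right). $$
We have $|\nabla u|^2 \leq 2 |u_r + \frac{m}{2r} u|^2 + \frac{m^2}{2r^2} |u|^2$, so by \eqref{tail} this is at least $c \|u(t)\|_H^2 - O(1)$, for some $c > 0$ depending only on $d$.

Combining the two estimates, we see that $I(t) := \int_{\R^d} \nabla a \cdot \Im(\overline{u} \nabla u)\ dx$ satisfies
$$ I'(t) \geq c \|u(t)\|_H^2 - O(1). $$
Since $\nabla a$ is bounded, \eqref{apriori} shows that $I$ is a bounded function of time. The size of the bound is irrelevant: it implies that $I'(t_0) \leq 1$ at some time $t_0$, and then $\|u(t_0)\|_H \lesssim 1$. Applying \eqref{apriori} to the data $u(t_0)$ gives $\|f\|_H \lesssim 1$. This proves Proposition \ref{bound-prop}, and with it Theorem \ref{main-thm}. \qed

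\section{Remarks on the hypotheses}\label{remarks-sec}

Spherical symmetry was used through Strauss's lemma and in the computation of Section \ref{virial-sec}; we do not address general data. In the proof of Theorem \ref{weak-thm}, the defocusing sign was used only through global existence and \eqref{apriori}.

The condition $d \geq 5$ entered in two ways: as $2 < d/2$ in \eqref{sigma}, and as $(d-1)(d-3) > 6$ in Section \ref{virial-sec}. The following example, which is independent of the proof above, shows that it cannot be lowered. It combines the standing waves of \cite{rose} with a standard comparison argument.

\begin{proposition}[Failure in dimensions three and four]
Let $d \in \{3,4\}$ and $1+\frac4d < p < 1+\frac4{d-2}$. Let $V \in C^\infty_0(\R^d)$ be real and spherically symmetric, and suppose that $-\Delta + V$ has a negative eigenvalue. Then no compact set $K \subset H$ has the attraction property of Theorem \ref{main-thm}.
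\end{proposition}

\begin{proof}
A small multiple $g$ of the ground state of $-\Delta+V$ is spherically symmetric and has $\E(g) < 0$. The sum of the last two terms of the energy is bounded below, so for $\omega > 0$ the functional $\E + \frac{\omega}{2} \M$ is coercive on $H$. It is also weakly lower semicontinuous, and so has a minimiser $Q_\omega$ among spherically symmetric functions; passing to $|Q_\omega|$, we may take $Q_\omega \geq 0$. Then $e^{i\omega t} Q_\omega$ solves \eqref{nls}, and $\E(Q_\omega) \leq \frac12 \E(g)$ for small $\omega$.

Suppose that $K$ exists. Taking weak limits along the times $t = 2\pi n/\omega$ shows that $Q_\omega \in K$. Along a sequence $\omega \to 0$, the $Q_\omega$ then converge in $H$ to a spherically symmetric $Q \geq 0$ with $\E(Q) < 0$ and $\Delta Q = Q^p + VQ$. This function tends to zero at infinity. For $r > 0$ it is $C^2$, and it is positive by uniqueness for the radial ODE.

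Let $\psi := r^{-d/2} + r^{2-dp/2}$. We have $\Delta r^{-\gamma} = \gamma(\gamma+2-d) r^{-\gamma-2}$ and $\frac{dp}{2} - 2 > \frac d2 \geq d-2$, so $\Delta \psi \gtrsim r^{-dp/2} \gtrsim \psi^p$ for $r \geq 1$. Choose $R_0 \geq 1$ with $V = 0$ for $r \geq R_0$. If $\eps > 0$ is small, then $\eps\psi \leq Q$ at $r = R_0$, and $\Delta(\eps\psi - Q) \geq (\eps\psi)^p - Q^p$ for $r > R_0$. Hence $\eps\psi - Q$ cannot have a positive maximum in this region. It follows that $Q \geq \eps r^{-d/2}$ for $r \geq R_0$, which contradicts $Q \in L^2(\R^d)$.
\end{proof}

\end{document}
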